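\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\def\PP{\mathbb P}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\O{\mathcal O}
\def\m{\mathfrak m}

\begin{document}

\title{Special Ulrich vector bundles on surfaces from obstructed sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct special rank two Ulrich vector bundles on a surface $S$ embedded by a divisor $H$ with $H^1(\O_S(H))=0$, extending theorems of Lopez and Casnati. Let $S$ have irregularity $q\le 1$ or maximal Albanese dimension. If $S$ is not of general type, no further hypothesis is needed. If it is, it suffices that $\chi(\O_S(H))\ge q-1$ and $h^0(\O_S(2K_S-H))<\chi(\O_S)$, and the last bound is optimal up to a constant factor. We also treat surfaces whose Albanese image is a curve of any genus, regular surfaces not of general type with $h^1(\O_S(H))=1$, and canonical and bicanonical embeddings.
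\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective surface and let $H$ be a very ample divisor on it. A vector bundle $\E$ is Ulrich for $(S,H)$ if $\E(-H)$ and $\E(-2H)$ have no cohomology. In rank two it is called \emph{special} if $\det\E\cong\O_S(K_S+3H)$. Rank two Ulrich bundles exist for all large multiples of $H$, by Coskun and Huizenga \cite{cohu}, whereas Anghel \cite{an} has recently found pairs $(S,H)$ with no Ulrich bundle of any rank. The problem is thus to decide which embeddings do carry one.

After the work of Beauville on abelian surfaces \cite{b1} and of Faenzi on K3 surfaces \cite{f}, the general results known to us all concern divisors with $H^1(\O_S(H))=0$. Casnati \cite{c1,c2} showed that this vanishing suffices when $p_g=0$ and $q\le1$. For $q=0$ and $p_g\ge1$ he obtained special Ulrich bundles assuming also $H^2+4\ge H\cdot K_S$ and $H^0(\O_S(2K_S-H))=0$ \cite[Thm.~1.1]{c3}. For surfaces with $q=1$ or of maximal Albanese dimension, Lopez \cite[Thm.~1]{l} obtained rank two Ulrich bundles assuming $H^1(\O_S(H))=H^2(\O_S(H))=0$ and, if $\chi(\O_S)\ge1$,
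\begin{equation}\label{old}
H^2\ge H\cdot K_S+2q-2,\qquad H^0(\O_S(2K_S-H))=0 .
\end{equation}
His bundles are special up to a twist of the determinant by $\Pic^0(S)$.

In \cite{f,c3,l} one starts from a bundle with too many sections and removes them one at a time, by an elementary transformation at a point followed by a deformation. Conditions such as \eqref{old} make the starting bundle unobstructed. We allow it to be obstructed. We transform it at all the points simultaneously, in such a way that their contributions to the obstruction cancel. This gives the following.

\begin{bthm}\label{main}
Let $S$ be a smooth irreducible surface with $q(S)\le1$ or of maximal Albanese dimension, and let $H$ be a very ample divisor such that
\begin{itemize}
\item[(a)] $H^1(\O_S(H))=0$.
\end{itemize}
If $S$ is of general type, assume in addition that
\begin{itemize}
\item[(b)] $\chi(\O_S(H))\ge q(S)-1$;
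\item[(c)] $h^0(\O_S(2K_S-H+\alpha))<\chi(\O_S)$ for some $\alpha\in\Pic^0(S)$.
\end{itemize}
Then $(S,H)$ carries a special rank two Ulrich bundle, which is simple if $p_g(S)\ge1$.
\end{bthm}

By Riemann--Roch, the inequality in \eqref{old} reads $\chi(\O_S(H))\ge q(S)-1+\chi(\O_S)$. So Theorem \ref{main} contains the existence statements of \cite[Thm.~1]{l} and \cite[Thm.~1.1]{c3}. Both conditions \eqref{old} disappear when $S$ is not of general type, and they are relaxed by $\chi(\O_S)$ and $\chi(\O_S)-1$ respectively when it is.

The surfaces left out are those whose Albanese image is a curve of genus at least $2$. On them the generic vanishing used in \cite{l} always fails \cite[Rmk.~4.2]{l}. We reach them with a different starting bundle.

\begin{bthm}\label{pencil}
Let $S$ be a smooth irreducible surface whose Albanese map is a fibration $f:S\to B$ over a curve, and let $H$ be a very ample divisor satisfying {\rm(a)} and
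\begin{itemize}
\item[(b$'$)] $|H-f^*K_B|$ has positive dimension and contains an integral curve;
\item[(c$'$)] $h^0(\O_S(2K_S-H))<p_g(S)$, if $S$ is of general type.
\end{itemize}
Then $(S,H)$ carries a special rank two Ulrich bundle, which is simple if $p_g(S)\ge1$.
\end{bthm}

Anghel and Chindea \cite{ac} have shown that (a) is necessary for the construction of \cite{c1}. Our method can go one step beyond it.

\begin{bthm}\label{spec}
Let $S$ be a smooth irreducible surface with $q(S)=0$ that is not of general type. If $H$ is very ample and $h^1(\O_S(H))\le1$, then $(S,H)$ carries a special rank two Ulrich bundle.
\end{bthm}

The vanishing in \eqref{old} asks, roughly, that $H$ exceed $2K_S$. For (c) it is enough that $H$ exceed $K_S$.

\begin{bcor}\label{adj}
Let $S$ be a smooth irreducible surface with $q(S)\le1$ or of maximal Albanese dimension. Let $A$ be a nef and big divisor with $h^0(\O_S(A))\ge2$ such that $H=K_S+A$ is very ample. Then $(S,H)$ carries a special rank two Ulrich bundle.
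\end{bcor}

\begin{bcor}\label{pluri}
Let $S$ be a smooth irreducible surface with $mK_S$ very ample. Then $(S,mK_S)$ carries a special rank two Ulrich bundle in each of the following cases:
\begin{itemize}
\item[(i)] $m\ge3$;
\item[(ii)] $m=2$, except possibly if the Albanese image is a curve $B$ of genus at least $2$ and $K_{S/B}^2\le4$;
\item[(iii)] $m=1$ and $q(S)\le1$.
\end{itemize}
\end{bcor}

For the surfaces of Theorem \ref{main}, case (i) already follows from \cite{c1,c3,l}. The case $m=1$ with $\Pic(S)=\mathbb ZK_S$ is the subject of \cite{bp}.

Some words on the remaining hypotheses are in order. Theorem \ref{main} is false without (c), and even with $6\chi(\O_S)$ in place of $\chi(\O_S)$ (Remark \ref{sharp}). The example has $H^2(\O_S(H))\ne0$, and we have not been able to decide whether $H^1(\O_S(H))=H^2(\O_S(H))=0$ alone implies existence. Nor do we know whether (b) and (b$'$) are needed.

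The principle of cancelling obstructions among several singular points is not ours. It goes back to the constructions of stable bundles by Taubes \cite{t}, Gieseker \cite{g} and Artamkin \cite{ar}; we prove the form we need in Section \ref{sec2}. The starting bundle for Theorem \ref{main} is, up to the choice of twists, that of \cite{b1,c2,l}.

We work over an algebraically closed field $k$ of characteristic zero, and surfaces are projective. We identify divisors with line bundles and write $K=K_S$, $\chi=\chi(\O_S)$, $q=q(S)$, $p_g=p_g(S)$ and $N+1=h^0(H)$. A finite set is \emph{Cayley--Bacharach} for a divisor $D$ if the evaluations on $H^0(D)$ at its points satisfy a linear relation with all coefficients non-zero. We use freely the following fact. If $V$ is a space of sections of a line bundle on an integral variety, then $n$ general points impose $\min\{n,\dim V\}$ conditions on $V$, and their evaluations satisfy such a relation when $n>\dim V$.

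\section{Elementary transformation at several points}\label{sec2}

For a rank two bundle $\G$ on $S$ let $W(\G)\subset\Hom(\G,\G(K))$ be the space of traceless homomorphisms. It is dual to the obstruction space of $\G$.

\begin{defi}\label{elem}
Let $Z=\{p_1,\dots,p_n\}$ be a set of $n\ge1$ points of $S$, with maximal ideals $\m_i$. Near each $p_i$ choose a generator of $K$ and a frame $(u_i,v_i)$ of $\G$. Define $\pi_i:\G\to\O_{p_i}$ by $\pi_i(u_i)=1$, $\pi_i(v_i)=0$. The \emph{elementary transformation} attached to these frames is the sheaf $\F$ in
\begin{equation}\label{et}
0\longrightarrow\F\longrightarrow\G\stackrel{\pi}{\longrightarrow}\O_Z\longrightarrow0 .
\end{equation}
Thus $\F=\m_iu_i\oplus\O_Sv_i$ near $p_i$. For $\varphi\in W(\G)$ we define local functions $a_i,b_i,c_i$ by
$$\varphi(u_i)=a_iu_i+c_iv_i,\qquad \varphi(v_i)=b_iu_i-a_iv_i .$$
\end{defi}

\begin{lemma}\label{smooth}
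Assume that
\begin{itemize}
\item[(i)] there are $t_1,\dots,t_n\in k^*$ with $\sum_it_ib_i(p_i)=0$ for every $\varphi\in W(\G)$;
\item[(ii)] if $\varphi\in W(\G)$ has $a_i\in\m_i$ and $b_i\in\m_i^2$ for all $i$, then $\varphi=0$.
\end{itemize}
Then $\F$ belongs to a flat family, over an integral base, whose general member is a vector bundle $\F'$ with $\det\F'\cong\det\G$ and $W(\F')=0$. In particular $\chi(\F')=\chi(\G)-n$ and $h^0(\F')\le h^0(\F)$.
\end{lemma}

\begin{proof}
Products below are Yoneda products, and twists of morphisms by $K$ are not indicated. Let $\delta\in\Ext^1(\O_Z,\F)$ be the class of \eqref{et}. For a coherent sheaf $\mathcal A$, Serre duality gives isomorphisms
\begin{equation}\label{sd}
\Ext^2(\O_Z,\mathcal A)\cong\Hom(\mathcal A,\O_Z(K))^*\cong\textstyle\bigoplus_i\mathcal A/\m_i\mathcal A ,
\end{equation}
functorial in $\mathcal A$. For $\xi\in\Ext^1(\F,\F)$ let $\epsilon_i(\xi)\in\F/\m_i\F$ be the components of $\xi\delta$. We call $\xi$ \emph{transverse} if each $\epsilon_i(\xi)$ has non-zero image in $\G/\m_i\G$.

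\begin{claim}\label{cl1}
There exists a transverse class.
\end{claim}

\begin{proof}
Consider the exact sequence $\Ext^1(\F,\F)\to\Ext^2(\O_Z,\F)\to\Ext^2(\G,\F)$. The transpose of the second map sends $\varphi\in\Hom(\F,\G(K))=\Hom(\G,\G(K))$ to $\pi\varphi$. Hence $(t_iv_i)_i$ is of the form $\xi\delta$ if and only if $\sum t_i\pi_i(\varphi(v_i))=0$ for all such $\varphi$. This is clear for scalar $\varphi$, and for traceless $\varphi$ it is (i).
\end{proof}

\begin{claim}\label{cl2}
Let $\xi$ be transverse and let $\varphi:\F\to\F(K)$ be traceless. If $(\varphi\xi-\xi\varphi)\delta=0$, then $\varphi=0$.
\end{claim}

\begin{proof}
The map $\varphi$ extends to an element of $W(\G)$, which induces multiplication by $a_i(p_i)$ on $\O_{p_i}$. So the $i$-th component of $\xi\varphi\delta$ is $a_i(p_i)\epsilon_i(\xi)$, while that of $\varphi\xi\delta$ is $\varphi(\epsilon_i(\xi))$. Write $\epsilon_i(\xi)=\ell u_i+tv_i$ with $\ell\in\m_i$ and $t\in k^*$. Modulo $\m_i\F=\m_i^2u_i\oplus\m_iv_i$ we find
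$$\varphi(\epsilon_i(\xi))-a_i(p_i)\epsilon_i(\xi)=t\,b_iu_i-2t\,a_i(p_i)v_i .$$
Therefore $b_i\in\m_i^2$ and $a_i\in\m_i$ for all $i$, and (ii) applies.
\end{proof}

Let $\Ext^2(\F,\F)_0$ be the kernel of the trace. Its dual is the space of traceless maps $\F\to\F(K)$, and it contains $[\xi,\xi']=\xi\xi'+\xi'\xi$ for all $\xi,\xi'\in\Ext^1(\F,\F)$.

\begin{claim}\label{cl3}
There is a transverse $\xi$ with $[\xi,\xi]=0$ such that $[\xi,-]$ maps $\Ext^1(\F,\F)$ onto $\Ext^2(\F,\F)_0$.
\end{claim}

\begin{proof}
Let $Q=\{\delta h: h\in\Hom(\F,\O_Z)\}$. This is the image in $\Ext^1(\F,\F)$ of the tangent space at $\pi$ to the Quot scheme of $\G$. As the $p_i$ are distinct, that scheme is \'etale locally isomorphic to $\PP(\G)^n$, hence smooth. So the classes in $Q$ are unobstructed, and $[Q,Q]=0$.

Take a transverse $\xi_0$, and suppose that a traceless $\varphi:\F\to\F(K)$ annihilates $[\xi_0,Q]$. By graded cyclicity of the trace,
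$$0=\tr(\varphi[\xi_0,\delta h])=\tr\big((\varphi\xi_0-\xi_0\varphi)\delta h\big)\quad\text{for all }h\in\Hom(\F,\O_Z).$$
Serre duality gives $(\varphi\xi_0-\xi_0\varphi)\delta=0$, so $\varphi=0$ by Claim \ref{cl2}. Thus $[\xi_0,Q]=\Ext^2(\F,\F)_0$. Choose $y\in Q$ with $2[\xi_0,y]=-[\xi_0,\xi_0]$ and set $\xi=\xi_0+y$. Then $[\xi,\xi]=0$ and $[\xi,Q]=[\xi_0,Q]$. Finally $\xi$ is transverse, because $y$ maps to zero in $\Ext^1(\F,\G)$.
\end{proof}

We now integrate $\xi$. By \cite{fim}, the infinitesimal deformations of $\F$ are given by the solutions of $dx+\frac12[x,x]=0$ in a differential graded Lie algebra whose cohomology is $\Ext^\bullet(\F,\F)$ with the graded commutator. This algebra is built from the endomorphisms of a finite locally free resolution of $\F$, and the trace vanishes on its brackets.

Let $x_1$ represent $\xi$. Since $[\xi,\xi]=0$, there is a solution $sx_1+s^2x_2$ modulo $s^3$. Let $sx_1+\dots+s^jx_j$ be a solution modulo $s^{j+1}$, with $j\ge2$. The obstruction to extending it is the class of $\frac12\sum_{l=1}^j[x_l,x_{j+1-l}]$, which lies in $\Ext^2(\F,\F)_0$. Adding a cocycle $y$ to $x_j$ changes this class by $[\xi,y]$, so we can make it vanish by Claim \ref{cl3}. By induction and Grothendieck's existence theorem we get a coherent sheaf $\widetilde\F$ on $S\times\operatorname{Spec}k[[s]]$, flat over $k[[s]]$, with special fibre $\F$ and first order class $\xi$.

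The generic fibre of $\widetilde\F$ is locally free. By properness it is enough to check this near each $p_i$. Let $x,y$ be local parameters there. The generators $xu_i,yu_i,v_i$ of $\F$ have the single relation $(y,-x,0)$. By flatness, $\widetilde\F$ has three generators and one relation $(y+sw_1,-x+sw_2,sw_3)$. The image of $\xi$ in the stalk of $\mathcal Ext^1(\F,\G)\cong\mathcal Ext^2(\O_Z,\G)$ at $p_i$, which is isomorphic to $\G/\m_i\G$, is a multiple of $w_3(p_i,0)v_i$. As $\xi$ is transverse, $w_3$ is a unit. So the relation is unimodular once $s$ is inverted.

The generic fibre also has $W=0$. Otherwise, multiplying a non-zero element by a power of $s$, we get a map $\widetilde\F\to\widetilde\F(K)$ whose reduction $\varphi$ is traceless and non-zero. Since $\varphi$ extends to first order, $\varphi\xi=\xi\varphi$, contradicting Claim \ref{cl2}.

Descending $\widetilde\F$ to a finitely generated subalgebra of $k[[s]]$ gives a flat family over an integral variety $T$, containing $\F$, whose general member is locally free with $W=0$. Comparing determinants with $\det\G$ gives a morphism $T\to\Pic^0(S)$. Pull back along it the \'etale cover $2:\Pic^0(S)\to\Pic^0(S)$, take an irreducible component through the point $(\F,\O_S)$, and twist by the inverse of the square root so obtained. The determinant is now constant. The last assertion of the lemma follows from flatness and semicontinuity.
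\end{proof}

The next criterion is standard (see \cite{c1}).

\begin{lemma}\label{ulr}
Let $\F'$ be a rank two bundle with $\det\F'=K+H$, $\chi(\F')=0$ and $H^0(\F')=0$. Then $\F'(H)$ is a special Ulrich bundle. It is simple if $W(\F')=0$ and $p_g\ge1$.
\end{lemma}

\begin{proof}
Since $(\F')^*(K)\cong\F'(-H)$, we have $h^i(\F'(-H))=h^{2-i}(\F')$. In particular $h^2(\F')=h^0(\F'(-H))=0$. Hence $\F'$ has no cohomology, and neither has $\F'(-H)$. A non-zero section of $K$ embeds the traceless endomorphisms of $\F'$ into $W(\F')$.
\end{proof}

\section{The starting vector bundles}

All our starting bundles are locally free extensions
\begin{equation}\label{ext}
0\longrightarrow L\longrightarrow\G\longrightarrow\I_Y(L')\longrightarrow0,
\end{equation}
where $L,L'$ are line bundles and $Y$ is a finite set. Such an extension exists when $Y$ is Cayley--Bacharach for $K+L'-L$ \cite[Thm.~5.1.1]{hl}. For $\varphi\in W(\G)$ let $c(\varphi)\in H^0(K+L'-L)$ be the composite $L\to\G\to\G(K)\to L'(K)$.

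\begin{lemma}\label{filt}
The image of $c$ lies in $H^0(\I_Y^2(K+L'-L))$, and there is an exact sequence
$$0\longrightarrow H^0(K+L-L')\longrightarrow\Ker c\stackrel{a}{\longrightarrow}H^0(\I_Y(K)),$$
where $a(\varphi)$ is the eigenvalue of $\varphi$ on $L$.
\end{lemma}

\begin{proof}
Near $p\in Y$ the map $L\to\G$ is a vector $w=(x,y)$ whose entries are local parameters. So $c(\varphi)=w\wedge\varphi(w)\in\m_p^2$. If $c(\varphi)=0$, then $\varphi$ acts on $L$ by some $a\in H^0(K)$. Reading $\varphi(w)=aw$ modulo $\m_p^2$ shows that $\varphi(p)$ is the scalar $a(p)$, which vanishes because $\varphi$ is traceless. If moreover $a=0$, then $\varphi$ is zero on $L$ and, being traceless, on $\I_Y(L')$. So it comes from $\Hom(\I_Y(L'),L(K))=H^0(K+L-L')$.
\end{proof}

Let $Z=\{p_1,\dots,p_n\}$ be non-empty and disjoint from $Y$. Near each $p_i$ fix generators of $K$, $L$ and $L'$, and use them to evaluate sections. Let $u_i$ be the generator of $L$ and let $v_i\in\G$ lift that of $L'$. For $z\in k^n$ let $\F_z$ be the elementary transformation attached to the frames $(u_i,v_i+z_iu_i)$. Note that $\F_z\cap L=\I_Z(L)$.

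\begin{lemma}\label{dir}
Assume that
\begin{itemize}
\item[(A)] $H^0(\I_Y^2(K+L'-L))=0$;
\item[(B)] $H^0(\I_{Y\cup Z}(K))=0$;
\item[(C)] $H^0(\I_Z^2(K+L-L'))=0$, and $Z$ is Cayley--Bacharach for $K+L-L'$, with coefficients $t_i\in k^*$.
\end{itemize}
Then Lemma \ref{smooth} applies to $\F_z$ for all $z$ in some translate of
$$\Lambda=\Big\{z\in k^n:\ \textstyle\sum_it_iz_ia(p_i)=0\ \text{ for all }a\in H^0(\I_Y(K))\Big\}.$$
\end{lemma}

\begin{proof}
By (A) we have $W(\G)=\Ker c$. Let $\varphi\in W(\G)$, set $a=a(\varphi)$, and compute $b_i$ in the frame $(u_i,v_i)$. In the frame $(u_i,v_i+z_iu_i)$ the functions $a_i,b_i$ of Definition \ref{elem} become $a$ and $b_i+2z_ia$. So condition (i) of Lemma \ref{smooth} holds if
\begin{equation}\label{lin}
\textstyle\sum_it_ib_i(p_i)+2\sum_it_iz_ia(p_i)=0\quad\text{for all }\varphi\in W(\G).
\end{equation}
By (C) the first sum vanishes on $H^0(K+L-L')$, so by Lemma \ref{filt} it is a linear function of $a$. By (B) it is then a linear function of $(a(p_i))_i$. Hence \eqref{lin} has a solution $z$, and adding an element of $\Lambda$ gives another one.

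Let now $\varphi$ be as in condition (ii). Then $a$ vanishes on $Y\cup Z$, so $a=0$ by (B). Thus $\varphi$ is a section of $K+L-L'$ vanishing to order two on $Z$, and $\varphi=0$ by (C).
\end{proof}

We now construct one starting bundle for each theorem.

\begin{lemma}\label{start1}
Let $S$ have $q\le1$ or maximal Albanese dimension, and let $H$ be very ample with $H^1(H)=0$. Let $\eta\in\Pic^0(S)$ be general, so that $\eta=0$ if $q=0$. Then $|H-2\eta|$ contains a smooth irreducible curve $C=\{\sigma=0\}$. For a set $Y$ of $N+1$ general points of $C$ there is a bundle \eqref{ext}, with $L=K+\eta$ and $L'=H-\eta$, satisfying {\rm(A)} and:
\begin{itemize}
\item[(i)] $\chi(\G)=\chi+h^2(H)$ and $h^0(\I_Y(K))=\max\{h^2(H),\,p_g-N-1\}$;
\item[(ii)] if $q\ge1$, then $H^0(\G)=H^0(L)$ has dimension $\chi$;
\item[(iii)] if $q=0$, then $H^0(\G)=H^0(K)\oplus k\tilde\sigma$, where $\tilde\sigma$ lifts $\sigma$.
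\end{itemize}
\end{lemma}

\begin{proof}
As $H^1(H)=0$, semicontinuity and Riemann--Roch show that the numbers $h^i(H+\alpha)$ are constant for $\alpha$ in a neighbourhood of $0\in\Pic^0(S)$. So the sections of $H$ deform, and $H+\alpha$ is very ample for $\alpha$ near $0$. This applies to $H-\eta$ and $H-2\eta$, and gives $C$.

The image of $H^0(H-2\eta)$ on $C$ has dimension $N$. Hence $Y$ is Cayley--Bacharach for $H-2\eta=K+L'-L$, and $H^0(\I_Y(H-2\eta))=k\sigma$. So $\G$ exists, and (A) holds because $C$ is smooth. We have $\chi(\G)=\chi+\chi(H)-(N+1)$, and the sections of $K$ vanishing on $C$ form a space of dimension $h^2(H-2\eta)=h^2(H)$. This gives (i).

If $q=0$, then $H^1(K)=0$ and (iii) follows. If $q\ge1$, then $H^0(\pm\eta)=H^1(\pm\eta)=0$: this is generic vanishing \cite{gl} for maximal Albanese dimension, and see \cite[Claim 3.2]{l} for both cases. So $h^0(L)=\chi$. Moreover $H^0(L'-C)=H^0(\eta)=0$ and $h^0(L')=N+1$, whence $H^0(\I_Y(L'))=0$. This gives (ii).
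\end{proof}

In the next case we do not twist. Instead we take fewer points, so that the remaining sections of $\I_Y(H)$ cancel $H^1(K)$.

\begin{lemma}\label{start2}
Let $f:S\to B$ and $H$ satisfy {\rm(a)} and {\rm(b$'$)} of Theorem \ref{pencil}. Then there is a bundle \eqref{ext} with $L=K$ and $L'=H$, satisfying {\rm(A)}, such that $H^0(\G)=H^0(K)$ and $\chi(\G)=p_g+h^2(H)$.
\end{lemma}

\begin{proof}
Recall that $B$ has genus $q$ and $f_*\O_S=\O_B$. Set $R=f^*K_B$ and let $\Gamma=\{\gamma=0\}\in|H-R|$ be integral. It dominates $B$, as it has positive degree on the fibres. The image $V$ of $H^0(H)$ in $H^0(\O_\Gamma(H))$ has dimension $N+1-q$. If $\gamma'\in H^0(H-R)$ is independent of $\gamma$, then $\gamma'H^0(R)$ injects into $V$. Hence $N+1-q\ge q$.

Let $Y$ consist of $N+2-q$ general points of $\Gamma$. Then $Y$ is Cayley--Bacharach for $H$ and, using (a),
$$H^0(\I_Y(H))=\gamma\cdot f^*H^0(K_B),\qquad h^1(\I_Y(H))=1 .$$
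No non-zero section of $K_B$ vanishes on $f(Y)$, and $\Gamma$ is smooth along $Y$, so (A) holds. Let $\G$ be a locally free extension. Its class $\zeta\in\Ext^1(\I_Y(H),K)=H^1(\I_Y(H))^*$ is non-zero, and $\chi(\G)=\chi+\chi(H)-(N+2-q)=p_g+h^2(H)$.

It remains to prove that the coboundary $\partial:H^0(\I_Y(H))\to H^1(K)$ is injective. Let $\epsilon$ generate $H^1(B,K_B)$, which is a subspace of $H^1(S,R)$ by the Leray spectral sequence. Let $V'$ be the preimage of $k\epsilon$ under the coboundary $H^0(\O_\Gamma(H))\to H^1(R)$, whose kernel is $V$. The space $V'$ does not depend on $Y$ and has dimension at most $N+2-q$. So no non-zero element of $V'$ vanishes on $Y$. The sequence
$$0\longrightarrow R\stackrel{\gamma}{\longrightarrow}\I_Y(H)\longrightarrow\I_{Y/\Gamma}(H)\longrightarrow0$$
then shows that $\gamma\epsilon\ne0$ in $H^1(\I_Y(H))$. This space is a line, so $\zeta(\gamma\epsilon)\ne0$.

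Given $0\ne\omega\in H^0(K_B)$, choose $\theta\in H^1(\O_B)$ with $\omega\theta=\epsilon$. The Serre pairing of $\partial(\gamma f^*\omega)$ with $f^*\theta\in H^1(\O_S)$ equals $\pm\zeta(\gamma\epsilon)\neq0$. Thus $\partial$ is injective.
\end{proof}

\begin{lemma}\label{start3}
Let $S$ be regular and not of general type, let $H$ be very ample, and let $0\to K\to\G\to H\to0$ be a non-split extension. Then $\dim W(\G)\le p_g+N$.
\end{lemma}

\begin{proof}
Since $K$ is not big, $H^0(2K-H)=0$. By Lemma \ref{filt} with $Y=\emptyset$, it is enough to show that a general $\sigma\in H^0(H)$ is not in the image of $c$. Let $C=\{\sigma=0\}$.

\begin{claim}\label{square}
If $\beta\in H^0(2K)$ restricts to the square of a section of $K_{|C}$, then $\beta=\tau^2$ with $\tau\in H^0(K)$.
\end{claim}

\begin{proof}
We may assume $\beta\neq0$, so that $\beta_{|C}\ne0$. As $S$ is normal, it suffices to find a rational $\tau$. A fixed rational section of $2K$ that is not a square defines an irreducible double cover of $S$. By Bertini's theorem on that cover, its restriction to a general $C$ is not a square. So we only need to show that $\beta$ lies, modulo squares of rational functions, in a finite set independent of $C$. This is clear if $\kappa(S)\le0$, since then $h^0(2K)\le1$.

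Let $\kappa(S)=1$, let $g:S\to\PP^1$ be the elliptic fibration and fix $0\ne\beta_0\in H^0(2K)$. Bicanonical divisors are contained in fibres, so $\beta=g^*(r)\beta_0$ with $r\in k(\PP^1)$. Let $\Sigma\subset\PP^1$ be the finite set over which lie the non-smooth fibres and the zeros of $\beta_0$. For $x\notin\Sigma$ the fibre $F_x$ is a smooth irreducible curve of degree at least $3$. Its general tangent hyperplane is simply tangent at one point and transversal at the others. Hence the hyperplanes that are nowhere transversal to $F_x$ have codimension at least $2$. It follows that a general $C$ meets every $F_x$, $x\notin\Sigma$, transversally at some point. As $\beta_{|C}$ is a square, $r$ has even order at every $x\notin\Sigma$. There are finitely many such $r$ modulo squares.
\end{proof}

Suppose that $c(\varphi)=\sigma$. Then $\varphi_{|C}$ preserves $L_{|C}=K_{|C}$, with an eigenvalue $a\in H^0(K_{|C})$, and $-\det\varphi\in H^0(2K)$ restricts to $a^2$. By Claim \ref{square}, $a=\tau_{|C}$ for some $\tau\in H^0(K)$. So $(\varphi-\tau)_{|L}:L\to\G(K)$ vanishes on $C$. Dividing it by $\sigma$ gives a map $H\to\G$ that splits the extension, a contradiction.
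\end{proof}

\section{Proofs of the theorems and of the corollaries}

In each case $\det\G=K+H$, and we set $n=\chi(\G)$. If $n\ge1$, it suffices by Lemma \ref{ulr} to find an elementary transformation at $n$ points that has no sections and satisfies the hypotheses of Lemma \ref{smooth}. The resulting bundle is then simple when $p_g\ge1$. If $S$ is not of general type, then $H^2(H)=0$ and $H^0(2K-H+\alpha)=0$ for all $\alpha\in\Pic^0(S)$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta$ and $C$ as in Lemma \ref{start1}, so that $n=\chi+h^2(H)\ge0$ and $K+L-L'=2K-H+2\eta$. If $n\ge1$, then $h^0(K+L-L')<n$; for $S$ of general type this follows from (c) by semicontinuity. Hence a set $Z$ of $n$ general points of $S$ satisfies (C).

\emph{Case 1: $q\ge1$ and $n=0$.} By Lemma \ref{start1}(ii) and Lemma \ref{ulr}, $\G(H)$ is already a special Ulrich bundle. Suppose that $p_g\ge1$ and fix $0\ne\tau\in H^0(K)$. Since $h^2(H)=0$, the section $\tau$ does not vanish on $C$, so we may assume that it does not vanish on $Y$. Let $\psi$ be a traceless endomorphism of $\G$. By (A) and Lemma \ref{filt}, $\tau\psi$ preserves $L$. So $\psi$ acts on $L$ by a constant $\lambda$ with $\lambda\tau\in H^0(\I_Y(K))$, whence $\lambda=0$. Thus $\tau\psi\in H^0(K+L-L')$. This space is zero, because $\chi=0$ and so $S$ is not of general type. Hence $\G$ is simple.

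\emph{Case 2: $q\ge1$ and $n\ge1$.} A surface of maximal Albanese dimension that is not of general type has $\chi=0$. Indeed it is birational to an abelian or an elliptic surface, and the Albanese map of an elliptic surface with $\chi>0$ factors through the base curve. Such a surface has $n=0$. So here $q=1$ or $S$ is of general type, and in both cases
$$N+1+h^2(H)=\chi(H)\ge q-1=p_g-\chi .$$
By Lemma \ref{start1}(i) this gives $h^0(\I_Y(K))\le n$, so a general $Z$ also satisfies (B). Take $z$ as in Lemma \ref{dir}. By Lemma \ref{start1}(ii), $H^0(\F_z)=H^0(\I_Z(L))=0$, since $n\ge\chi$.

\emph{Case 3: $q=0$.} Now $n=p_g+1+h^2(H)$, and we must also dispose of the section $\tilde\sigma$. For this we choose $Z$, disjoint from $C$, and the coefficients $t_i$ \emph{before} choosing $Y$. We have $H^0(\I_Z(K))=0$, so (B) holds and the space
$$P=\Big\{r\in k^n:\ \textstyle\sum_ir_ia(p_i)=0\ \text{ for all }a\in H^0(K)\Big\}$$
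has dimension $1+h^2(H)$. Define an injection $j:H^0(K)\to k^n$ by $j(a)=(t_ia(p_i)/\sigma(p_i))_i$. We claim that $P\not\subset j(H^0(\I_Y(K)))$ for general $Y\subset C$. This is clear if $P\not\subset j(H^0(K))$. Otherwise $\dim j^{-1}(P)>h^2(H)=h^0(K-C)$, so some element of $j^{-1}(P)$ does not vanish on $C$, hence not on a general $Y$.

Choose $r\in P$ outside $j(H^0(\I_Y(K)))$. Then the linear form $z\mapsto\sum r_i\sigma(p_i)z_i$ is not zero on $\Lambda$. Write $\tilde\sigma(p_i)=\lambda_iu_i+\sigma(p_i)v_i$. For the transformation $\F_z$ we have $\pi_i(\tilde\sigma)=\lambda_i-z_i\sigma(p_i)$. So we can take $z$ as in Lemma \ref{dir} with $\sum r_i\pi_i(\tilde\sigma)\ne0$. The functional $\sum r_i\pi_i$ on $H^0(\G)=H^0(K)\oplus k\tilde\sigma$ then has kernel $H^0(K)$. Therefore $H^0(\F_z)=H^0(\I_Z(K))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
Take $\G$ as in Lemma \ref{start2}, so that $n=p_g+h^2(H)$. If $n=0$, apply Lemma \ref{ulr} to $\G$. Otherwise $n>h^0(2K-H)$ and $n\ge p_g$. So a set $Z$ of $n$ general points satisfies (C) and $H^0(\I_Z(K))=0$, hence also (B). For $z$ as in Lemma \ref{dir} we get $H^0(\F_z)=H^0(\I_Z(K))=0$.
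\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
By Theorem \ref{main} we may assume that $h^1(H)=1$. Then $\Ext^1(H,K)\ne0$, and we take $\G$ as in Lemma \ref{start3}. We have
$$n=(1+p_g)+N\ge h^0(\G),\qquad n>\dim W(\G).$$
Choose $n$ general points $(p_i,\pi_i)$ of the threefold $\PP(\G)$. Then $H^0(\F)=0$, because $H^0(\G)=H^0(\O_{\PP(\G)}(1))$. A traceless homomorphism preserving every line is zero. Hence $W(\G)$ is a space of sections of a line bundle on $\PP(\G)$, the value of $\varphi$ at $(p_i,\pi_i)$ being $b_i(p_i)$. Since $n>\dim W(\G)$, both conditions of Lemma \ref{smooth} hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{adj}]
Kawamata--Viehweg vanishing gives (a). Let $S$ be of general type, so that $\chi\ge1$. Then $\chi(H)=h^0(K+A)\ge p_g\ge q$, which gives (b). For general $\alpha\in\Pic^0(S)$ we have $h^0(K+\alpha)\le\chi$. Since $h^0(A)\ge2$, the number $h^0(K-A+\alpha)$ is zero or smaller than $h^0(K+\alpha)$. This gives (c).
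\end{proof}

\begin{proof}[Proof of Corollary \ref{pluri}]
Here $K$ is ample and $p_g\ge q$. Let first $m\ge2$, so that (a) holds by Kodaira vanishing.

Suppose that $q\le1$ or that $S$ has maximal Albanese dimension. Then (b) holds because $\chi(mK)=h^0(mK)\ge p_g$. For general $\alpha$ the number $h^0((2-m)K+\alpha)$ is $0$, unless $m=2$ and $q=0$, when it is $1$. So (c) holds except when $m=2$ and $p_g=q=0$. That case follows from \cite[Thm.~1.1]{c1}, which says that (a) suffices when $p_g=q=0$.

Suppose now that the Albanese map is a fibration $f:S\to B$ with $q\ge2$. Its fibres have genus $g\ge2$. By Arakelov's theorem (see \cite{b3}), $K_{S/B}$ is nef and $K^2\ge8(g-1)(q-1)\ge8$. Write $mK-f^*K_B=K+M$, where $M=(m-2)K+K_{S/B}$ is nef. By our assumptions $M^2\ge5$. If $|K+M|$ had a base point, Reider's theorem \cite{r} would give an effective divisor $E$ with $(M\cdot E,E^2)=(0,-1)$ or $(1,0)$. For $m=2$ this is impossible, since $M\cdot E\equiv K\cdot E\equiv E^2\pmod 2$. For $m\ge3$ we have $M\cdot E\ge K\cdot E\ge1$, so $K\cdot E=1$ and $E^2=0$, which is again impossible. Thus $K+M$ is ample and base point free, and (b$'$) holds. Also (c$'$) holds, as $h^0((2-m)K)\le1<p_g$. So Theorem \ref{pencil} applies.

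Let $m=1$. If $q=0$, Theorem \ref{main} applies because $p_g<\chi$. Let $q=1$. Then $h^0(K+\alpha)=p_g=\chi$ for all $\alpha$ near $0$, so $K\pm2\eta$ is very ample for general $\eta$. Choose smooth curves $C_\pm\in|K\pm2\eta|$, and let $Y\subset C_-$ and $Z\subset C_+$ each consist of $\chi$ general points. Set $L=K+\eta$ and $L'=K-\eta$. As in Lemma \ref{start1}, the bundle \eqref{ext} exists and (A) and (C) hold. Since $\eta$ and $2\eta$ are non-trivial, we also get
$$H^0(\I_Y(K))=H^0(\I_Y(L'))=H^0(\I_Z(L))=0 .$$
Hence (B) holds and $H^0(\F_z)=0$. As $\chi(\G)=\chi$, Lemma \ref{dir} concludes the proof.
\end{proof}

\begin{remark}\label{sharp}
In (c) one cannot replace $\chi$ by $6\chi$. Let $S\subset\PP^3$ be a general complex surface of degree $16$ and let $H$ be a plane section. Then (a) and (b) hold, $\chi=456$, and
$$h^0(2K-H)=\tbinom{26}{3}-\tbinom{10}{3}=2480<6\chi .$$
A special rank two Ulrich bundle would express the equation of $S$ as a linear Pfaffian. For a general surface this is possible only in degree at most $15$ \cite[Cor.~2.4 and Prop.~7.6]{b2}.
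\end{remark}

\begin{remark}
If $\chi\ge1$, the bundle $\E$ of Theorem \ref{main} is unobstructed, since $W(\E)=0$. If moreover $p_g\ge1$ and $H^2>H\cdot K$, it can be taken $\mu$-stable.
\end{remark}

\begin{proof}
Stability is open and passes from $\G$ to $\F_z$, so it is enough to prove it for $\G$. Let $M\subset\G$ be a line bundle with $2M\cdot H\ge H^2+H\cdot K$. Then $M\cdot H>L\cdot H$, so $M$ maps non-trivially to $\I_Y(L')$. This gives $D\in|L'-M|$ containing $Y$, with
$$D\cdot C\le\tfrac12(H^2-H\cdot K)=N+1-\chi<N+1 .$$
Hence $D$ contains $C$ and $2H^2\le H^2-H\cdot K$. This is impossible, as $H\cdot K\ge0$.
\end{proof}

\section{Examples}

\subsection{Complete intersections}
Let $h$ be very ample on a projective space or on an abelian variety, and let $S$ be a smooth complete intersection surface of divisors in multiples of $h$, with $K=dh$ and $d\ge1$. For $H=mh$ the vanishing in \eqref{old} requires $m\ge2d+1$. Corollary \ref{adj} gives special rank two Ulrich bundles for all $m\ge d+1$. In projective space Theorem \ref{main} also covers $m=d$.

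\subsection{An explicit embedding of any surface}
Let $A$ be very ample on $S$. Then $K+3A$ is $0$-regular with respect to $A$, so $K+4A$ is very ample. If $q\le1$ or $S$ has maximal Albanese dimension, Corollary \ref{adj} applies to $H=K+4A$. Otherwise set $H=K+f^*K_B+4A$. Then (a) holds by Kodaira vanishing, (b$'$) is clear, and (c$'$) holds because $H-K$ moves. So in all cases $(S,H)$ carries a special rank two Ulrich bundle.

\subsection{A special rational surface}
Okonek's rational surface of degree $8$ and sectional genus $6$ in $\PP^4$ has $h^1(\O_S(H))=1$. It is given in \cite{ac} as an example on which no special Ulrich bundle is an extension of $\I_Y(2H)$ by $\O_S(K+H)$. By Theorem \ref{spec} it nevertheless carries a special rank two Ulrich bundle.

\end{document}
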